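# A SHORT PROOF OF THE RATE FOR COVARIANCE THRESHOLDING

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Bickel and Levina on the operator norm error of a hard-thresholded Gaussian sample covariance matrix. We show that the error has a deterministic part, which gives the rate, and a remainder controlled by a truncated chi-square mean. That mean is the integral of a derivative, so no concentration inequality is needed. The argument bounds the expected error with explicit constants, covers bounded and growing dimension alike, and gives the rates for the inverse and in the Frobenius norm. We also show by example that the rate for the inverse requires a smallness condition that the original statement leaves unstated.

**1. Introduction.** A sparse covariance matrix of $p$ variables can be estimated from far fewer than $p$ observations by setting the small entries of the sample covariance matrix to zero. This estimator was analyzed independently by El Karoui [8] and by Bickel and Levina [3]. Theorem 1 of [3] says that, for Gaussian data with bounded variances and rows satisfying $\sum_j|\sigma_{ij}|^q\le c_0(p)$, its operator norm error is of order $c_0(p)((\log p)/n)^{(1-q)/2}$. The proof combines a large deviation theorem with a decomposition, after Donoho and Johnstone [7], into terms labeled I to V.

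Later arguments are of two kinds. Those of the first kind show that all sample covariances are close to their targets with high probability, and then reason deterministically on that event [4, 10, 11, 13]. The simplest proof we know of is of this kind and is in Wainwright's book ([13], Lemma 6.26 and Theorem 6.27). Those of the second kind bound moments of the error, and so must also control the estimator off that event. Cai and Zhou [5] and Cai and Liu [4] do this when $p$ is at least a power of $n$, and Al-Ghattas et al. [1] do it for Gaussian fields using empirical process theory.

Here we observe that the expectation can be bounded directly, with less machinery than either kind of argument uses. The quantity that has to be controlled is a truncated first moment, and for the chi-square distribution this is available in closed form. The only distributional fact we take as known is that the sample variance of a univariate normal sample is a multiple of a chi-square variable.

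Section 2 contains the proof, its extensions and a comparison with earlier proofs. Section 3 examines the condition needed for the inverse, and Section 4 concludes. Proofs of two supplementary results are in the Appendix; the main theorem does not depend on them.

**2. Asymptotic results.** We write $\|A\|$ for the operator norm, $\|A\|_F$ for the Frobenius norm and $\lambda_{\min}(A)$ for the smallest eigenvalue. For symmetric $A$,

$$\|A\|\le\max_i\sum_j|a_{ij}|, \tag{1}$$

as one sees from the coordinate of largest modulus in an eigenvector. Let $T_t(x)=x1(|x|\ge t)$, applied to matrices entry by entry.

The observations $\mathbf X_1,\dots,\mathbf X_n$ are i.i.d. in $\mathbb R^p$, $p\ge2$, with distribution $F$ and covariance matrix $\Sigma=[\sigma_{ij}]$. Put

$$\hat\Sigma=[\hat\sigma_{ij}]=\frac1n\sum_{l=1}^n(\mathbf X_l-\bar{\mathbf X})(\mathbf X_l-\bar{\mathbf X})^T,\qquad \Sigma^*=[\sigma^*_{ij}]=E\hat\Sigma=\Big(1-\frac1n\Big)\Sigma .$$

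2.1. *The classes of covariance matrices.* As in [3], for $0\le q<1$ and with $0^0=0$, let

$$\mathcal U_\tau(q,c_0,M)=\Big\{\Sigma:\ \sigma_{ii}\le M\text{ and }\sum_{j}|\sigma_{ij}|^q\le c_0\text{ for all }i\Big\},$$

where $c_0=c_0(p)$. The subclass on which $\lambda_{\min}(\Sigma)\ge\varepsilon_0>0$ is denoted by $\mathcal U_\tau(q,c_0,M,\varepsilon_0)$. Write $s=\max_i\sigma_{ii}\le M$. Since $\min(a,b)\le a^qb^{1-q}$ for $a\ge0$ and $b>0$, every matrix in the class satisfies

$$\max_i\sum_j\min(|\sigma_{ij}|,2t)\le c_0(2t)^{1-q},\qquad \min(s,t)\le c_0t^{1-q}. \tag{2}$$

2.2. *A truncated mean.* The identity (3) below is classical. It is the gamma analogue of De Moivre's formula for the mean absolute deviation of the binomial; see Diaconis and Zabell [6] for this family of identities.

PROPOSITION 1. *If $Y\sim\chi^2_m/m$ and $0\le u\le1/2$, then*

$$E\big[|Y-1|\,1(|Y-1|>u)\big]\le\sqrt{2/m}\;e^{-mu^2/6}.$$

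PROOF. Let $g(y)=(ye^{1-y})^{m/2}$. The density $f$ of $Y$ is proportional to $g(y)/y$, so $(1-y)f(y)=\kappa g'(y)$ for a constant $\kappa>0$. As $g$ vanishes at $0$ and at $\infty$,

$$E\big[|Y-1|\,1(|Y-1|>u)\big]=\kappa\,[g(1-u)+g(1+u)]. \tag{3}$$

Taking $u=0$ gives $2\kappa=E|Y-1|\le(\operatorname{Var}Y)^{1/2}=\sqrt{2/m}$. Finally, $g(1\pm u)\le e^{-mu^2/6}$, because $v-\log(1+v)=\int_0^v w(1+w)^{-1}dw\ge v^2/3$ for $|v|\le1/2$. $\square$

2.3. *Main result.* The following is Theorem 1 of [3], with explicit constants and with the condition for the inverse written out. Section 3 shows that the assertion about the inverse is false without such a condition.

THEOREM 1. *Let $F$ be Gaussian, fix $M'\ge10M$, and set $t=t_n=M'\sqrt{(\log p)/n}$. Whenever $t\le M$ and $\Sigma\in\mathcal U_\tau(q,c_0(p),M)$,*

$$E\|T_t(\hat\Sigma)-\Sigma\|\le4c_0(p)\,t^{1-q}. \tag{4}$$

*Hence, if $(\log p)/n\to0$, then uniformly on this class*

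$$\|T_{t_n}(\hat\Sigma)-\Sigma\|=O_P\bigg(c_0(p)\Big(\frac{\log p}n\Big)^{(1-q)/2}\bigg). \tag{5}$$

*Suppose in addition that, for all large $n$,*

$$c_0(p)(2t_n)^{1-q}\le\varepsilon_0/2, \tag{6}$$

*as is the case whenever the rate in (5) tends to zero. Then, uniformly on $\mathcal U_\tau(q,c_0(p),M,\varepsilon_0)$, the matrix $T_{t_n}(\hat\Sigma)$ is positive definite with probability tending to 1, and*

$$\|(T_{t_n}(\hat\Sigma))^{-1}-\Sigma^{-1}\|=O_P\bigg(c_0(p)\Big(\frac{\log p}n\Big)^{(1-q)/2}\bigg). \tag{7}$$

PROOF. Note that $t\ge8M/\sqrt n$, since $p\ge2$. Define

$$\delta_{ij}=|\hat\sigma_{ij}-\sigma^*_{ij}|,\qquad r_{ij}=3\delta_{ij}1(\delta_{ij}>t/2),\qquad R=\sum_{i,j}r_{ij}.$$

We first show that, for every sample,

$$|T_t(\hat\sigma_{ij})-\sigma_{ij}|\le\min(|\sigma_{ij}|,2t)+r_{ij}. \tag{8}$$

Drop the subscripts and let $d=|T_t(\hat\sigma)-\sigma^*|$. Thresholding moves a number by at most $t$, so $d\le t+\delta$. If $\delta>t/2$, this gives $d\le r$. If $\delta\le t/2$, it gives $d\le3t/2$. In the latter case also $d\le|\sigma^*|$, because a deleted entry has $d=|\sigma^*|$ and a retained entry has $d=\delta\le t-\delta\le|\sigma^*|$. Thus $d\le\min(|\sigma^*|,3t/2)+r$. Adding $|\sigma-\sigma^*|=|\sigma|-|\sigma^*|\le M/n\le t/2$ proves (8). By (1) and (2),

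$$\|T_t(\hat\Sigma)-\Sigma\|\le c_0(2t)^{1-q}+R. \tag{9}$$

To bound $ER$, fix $i,j$ and let $m=n-1$. Put $\mathbf v_\pm=(\mathbf e_i\pm\mathbf e_j)/2$, where the $\mathbf e_i$ are the coordinate vectors, and $a_\pm=\mathbf v_\pm^T\Sigma^*\mathbf v_\pm\ge0$. The quantity $\mathbf v_\pm^T\hat\Sigma\mathbf v_\pm$ is the sample variance of a univariate normal sample, so it equals $a_\pm Y_\pm$ with $Y_\pm\sim\chi^2_m/m$. (If $a_\pm=0$, any $Y_\pm$ with this law will do.) By polarization, and since $a_++a_-=(\sigma^*_{ii}+\sigma^*_{jj})/2\le s$,

$$\delta_{ij}=|a_+(Y_+-1)-a_-(Y_--1)|\le s\max_\pm|Y_\pm-1|.$$

With $u=t/(2M)\le1/2$, it follows that $r_{ij}\le3s\sum_\pm|Y_\pm-1|\,1(|Y_\pm-1|>u)$. Now $m\ge n/2$ and $u^2\ge25(\log p)/n$, so $e^{-mu^2/6}\le p^{-2}$. Proposition 1 therefore gives

$$ER\le6p^2s\sqrt{2/m}\;p^{-2}\le\frac{12s}{\sqrt n}\le\frac{2st}{M}\le2\min(s,t). \tag{10}$$

Together, (9), (10) and (2) give (4), and Markov's inequality gives (5).

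For the inverse, write $T=T_t(\hat\Sigma)$. By (10), $P(R>\varepsilon_0/4)\le8t/\varepsilon_0\to0$. When $R\le\varepsilon_0/4$, (6) and (9) give $\lambda_{\min}(T)\ge\varepsilon_0/4$, and then

$$\|T^{-1}-\Sigma^{-1}\|=\|T^{-1}(\Sigma-T)\Sigma^{-1}\|\le4\varepsilon_0^{-2}\|T-\Sigma\|.$$

Thus (7) follows from (5). $\square$

The same two bounds, (8) and (10), give the Frobenius rate in Theorem 2 of [3]. The short deduction is in the Appendix.

THEOREM 2. *Under the conditions for (4),*

$$E\big[p^{-1/2}\|T_t(\hat\Sigma)-\Sigma\|_F\big]\le4\big(c_0(p)\,t^{2-q}\big)^{1/2}.$$

*In particular, if $(\log p)/n\to0$, then $p^{-1}\|T_{t_n}(\hat\Sigma)-\Sigma\|_F^2=O_P\big(c_0(p)((\log p)/n)^{1-q/2}\big)$ uniformly on $\mathcal U_\tau(q,c_0(p),M)$.*

2.4. *The non-Gaussian case.* Inequality (9) holds for any $F$ once $t\ge2M/n$. Without normality, $ER$ can be bounded through moments. For any $k\ge1$ we have $r_{ij}\le(3t/2)(2\delta_{ij}/t)^k$. So if $E\delta_{ij}^k\le\eta^k$ for all $i,j$ and $t\ge2\max(p^{2/k}\eta,M/n)$, then

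$$E\|T_t(\hat\Sigma)-\Sigma\|\le c_0(2t)^{1-q}+3t/2. \tag{11}$$

The right-hand side is at most $4c_0t^{1-q}$ when $c_0\ge t^q$, which holds, for instance, if some $\sigma_{ii}\ge t$. To find $\eta$, take $E\mathbf X=0$ and write

$$\hat\sigma_{ij}-\sigma_{ij}^*=\frac1n\sum_l(X_{li}X_{lj}-\sigma_{ij})-\bar X_i\bar X_j+\frac{\sigma_{ij}}n .$$

We apply standard bounds for an average $\bar Z$ of $n$ i.i.d. centered variables, in $L^k$ to the first term and in $L^{2k}$ to $\bar X_i$ and $\bar X_j$.

If $Ee^{|Z|/K}\le2$, integrating Bernstein's inequality ([12], Section 2.8) gives $\|\bar Z\|_{L^k}\le CK\sqrt{k/n}$ for $1\le k\le n$. For uniformly sub-Gaussian coordinates and $(\log p)/n\to0$, we may therefore take $k=2\log p$ and $\eta=O(\sqrt{(\log p)/n})$. Then (11) applies with $t=M'\sqrt{(\log p)/n}$ for large $M'$.

For fixed $k\ge2$, the Marcinkiewicz–Zygmund inequality gives $\|\bar Z\|_{L^k}\le C_k\|Z\|_{L^k}n^{-1/2}$. If the coordinates have bounded moments of order $2k$, then $\eta=O(n^{-1/2})$, and (11) applies with $t$ a large multiple of $p^{2/k}n^{-1/2}$.

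These are the thresholds of Section 2.3 of [3]. Both extensions rest on the usual inequalities; the simplification we claim concerns the Gaussian theorem.

2.5. *Comparison to earlier proofs.* Several of our ingredients are borrowed. Bounding each entry's error by a multiple of $\min(|\sigma_{ij}|,t)$ plus a remainder is the approach of Cai and Zhou ([5], Section 4), and has its roots in [7]. The case distinction at $t/2$ is also in [13]. Polarization is used to analyze sample covariances in [2] and [13], and the perturbation bound for the inverse is standard. What we have not found elsewhere is the evaluation of the remainder by (3), and the direct route to (4) that results.

The closest competitor is the proof in [13]. Its probabilistic half shows that squares of sub-Gaussian variables are sub-exponential, applies a tail bound derived from moment generating functions, and takes a union bound. Its deterministic half divides each row into large and small entries and counts the large ones. In our proof the sum over the $p^2$ entries plays the part of the union bound, but the sub-exponential theory and the tail bound are replaced by a single integration of $g'$. The counting is replaced by (2).

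The statement in [13] also has a known mean, and a fixed-threshold failure probability that need not vanish when $p$ stays bounded. To reach (5) from it, one must add an argument for the sample mean and another for bounded $p$. Here the sample mean costs only the term $M/n$ in the proof of (8). Bounded $p$ costs nothing, because the truncated mean carries the factor $\sqrt{2/m}$, which a tail probability lacks. The same factor is the reason that (4) needs no lower bound on $p$ in terms of $n$, unlike the moment bounds in [4, 5]. Those bounds, on the other hand, cover squared loss and wider classes of distributions.

**3. The condition for the inverse.** In [3], (7) is stated without any restriction on $c_0(p)$. Its proof treats the errors of the matrix and of its inverse as comparable, which presupposes that the former is small. Later work, such as [9], assumes that the rate tends to zero. Condition (6) is weaker than that assumption, and the next result shows that it cannot be removed, or even relaxed by more than a constant factor when $q=0$.

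PROPOSITION 2. *For every $M'\ge20$ there are sequences $n,p\to\infty$ with $(\log p)/n\to0$ and matrices $\Sigma\in\mathcal U_\tau(0,p,2,1/3)$ such that $2c_0(p)t_n\to6$ and, for Gaussian data, with probability tending to 1, $T_{t_n}(\hat\Sigma)$ has an eigenvalue of modulus $O(p^{-1/2})$.*

In this example the rate in (7) is bounded and $\|\Sigma^{-1}\|\le3$. Yet with probability tending to 1, the estimator is singular or has an inverse of norm at least a constant times $\sqrt p$. The construction is in the Appendix.

**4. Summary and discussion.** The theorem of Bickel and Levina follows from the entrywise inequality (8) and the integral (3). Sparsity enters only through (2), and normality only through the law of a univariate sample variance. We chose the constants to keep the arithmetic short and have not optimized them. The results of [3] on choosing the threshold by cross-validation are separate from its main theorem and are not treated here.

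## APPENDIX: SUPPLEMENTARY PROOFS

PROOF OF THEOREM 2. We have $\min(a,b)^2\le a^qb^{2-q}$, and the matrix $[r_{ij}]$ has Frobenius norm at most $R$. Hence (8) gives

$$p^{-1/2}\|T_t(\hat\Sigma)-\Sigma\|_F\le\big(c_0(2t)^{2-q}\big)^{1/2}+R\le 2\big(c_0t^{2-q}\big)^{1/2}+R .$$

By (10), $ER\le2\min(s,t)\le2(s^qt^{2-q})^{1/2}\le2(c_0t^{2-q})^{1/2}$. Markov's inequality gives the second assertion. $\square$

PROOF OF PROPOSITION 2. For $k\to\infty$, take $p=k+1$ and $n=\lfloor(M'k/3)^2\log p\rfloor$. Then $t\ge3/k$ and $kt\to3$, so $2pt\to6$. Let $\mathbf w=k^{-1/2}(1,\dots,1)^T\in\mathbb R^k$ and

$$\Sigma=\begin{pmatrix}1&-\mathbf w^T\\-\mathbf w&I+\mathbf w\mathbf w^T\end{pmatrix},\qquad A=\begin{pmatrix}1&-\mathbf w^T\\-\mathbf w&I\end{pmatrix}.$$

On the span of $(1,\mathbf 0)$ and $(0,\mathbf w)$, the matrix $\Sigma$ has eigenvalues $(3\pm\sqrt5)/2>1/3$, and on the orthogonal complement it is the identity. So $\Sigma\in\mathcal U_\tau(0,p,2,1/3)$. The matrix $A$ is singular, with null vector $(1,\mathbf w)$.

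If $R>0$, then $R>3t/2$. By (10) with $M=2$,

$$P(R>0)\le\frac{8M}{t\sqrt n}=\frac{16}{M'\sqrt{\log p}}\to0 .$$

Suppose $R=0$, so that all $\delta_{ij}\le t/2$. Each off-diagonal entry of the lower right block of $\hat\Sigma$ then has modulus at most $1/k+t/2<t$ and is deleted. By (8), each of the other $3k+1$ entries of $T_t(\hat\Sigma)$ is within $2t+1/k\le3t$ of the corresponding entry of $A$. Hence

$$\|T_t(\hat\Sigma)-A\|\le\|T_t(\hat\Sigma)-A\|_F\le3t\sqrt{3k+1}=O(p^{-1/2}).$$

Since $A$ is singular, the symmetric matrix $T_t(\hat\Sigma)$ has an eigenvalue no larger than this in modulus. $\square$
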